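# Uniqueness of the symmetry-breaking extremals of the planar Caffarelli–Kohn–Nirenberg inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban and Tarantello proved that the extremals of the planar Caffarelli–Kohn–Nirenberg inequality are nonradial on one side of an explicit curve. Dolbeault, Esteban and Loss later proved that they are radial, hence unique, everywhere else. We study the nonradial region. For every exponent $p>2$, we prove that the extremal is unique up to symmetries, and nondegenerate, for all but finitely many values of the weight $a$. For large $p$ there are no exceptional values. Consequently, for small $|a|$ the extremal is unique for every admissible $b$.

## 1. Introduction

For $a\neq0$, $a<b<a+1$ and $p=2/(b-a)$, consider the inequality
$$
\Big(\int_{\mathbb R^2}\frac{|h|^p}{|x|^{bp}}\,dx\Big)^{2/p}\le C_{a,b}\int_{\mathbb R^2}\frac{|\nabla h|^2}{|x|^{2a}}\,dx \tag{1}
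$$
with its best constant. The substitution $h(x)=|x|^a u(\log|x|,\arg x)$ turns it into
$$
\|u\|_p^2\le C_{a,b}\big(\|\nabla u\|_2^2+a^2\|u\|_2^2\big)
$$
on the cylinder $\mathcal C=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with coordinates $z=(t,\theta)$. Dilations and rotations become translations, and we may assume $a>0$.

Extremals exist [CW]. They are constant multiples of solutions of
$$
-\Delta u+a^2u=u^q,\qquad 0<u\in H^1(\mathcal C),\qquad q=p-1. \tag{2}
$$
We call the extremal solutions *ground states*. They are the solutions with least $\int u^p$.

For a solution $u$, let $\mathcal L=-\Delta+a^2-qu^{q-1}$, with quadratic form $\mathcal Q$. The *index* of $u$ is the number of negative eigenvalues of $\mathcal L$. It is at least one, and it equals one for ground states. We call $u$ *radial* if $u_\theta\equiv0$, and *nondegenerate* if $\ker\mathcal L=\operatorname{span}\{u_t,u_\theta\}$. Put
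$$
a_*=a_*(p)=2/\sqrt{p^2-4}.
$$

### Known results

Dolbeault, Esteban and Tarantello [DET], following [CW, FS], showed that for $a>a_*$ the radial solution has index greater than one, so ground states are nonradial. They also proved radial symmetry when $ap<2-\varepsilon$ and $a$ is small.

Dolbeault, Esteban and Loss [DEL] proved the sharp statement: **for $a\le a_*$, every solution of (2) is radial**, and hence unique up to translation. The sharp threshold has recently been extended to other gradient exponents [FLZ].

For $a>a_*$, the best results we know are the following.

- For fixed $p$ and sufficiently large $a$, the ground state is unique and nondegenerate (Berestycki–Wei [BW]; see also [AB]).
- A local branch of nonradial solutions bifurcates at $a_*$ [Da, DE]. Berestycki and Wei conjectured that the ground states form a continuous family for all $a>a_*$. Dolbeault and Esteban [DE] conjectured, on numerical evidence, that the bifurcating branch consists of extremals.
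- For the single exponent $p=4$, the recent preprint [Cub] shows that the periodic solutions are determined by their Hamiltonian and that the least period is strictly monotone in it. This gives uniqueness on the line $b-a=1/2$.

### New results

**Theorem 1.** *Let $p>2$.*

**(a)** *For every $a>0$ there are finitely many ground states up to translation. Two ground states with the same $L^2$ norm are translates of each other.*

**(b)** *There is a finite set $\mathcal E_p\subset(a_*,\infty)$ such that, for $a\in(a_*,\infty)\setminus\mathcal E_p$, the ground state is unique up to translation and nondegenerate. The best constant is real analytic in $a$ on $(a_*,\infty)\setminus\mathcal E_p$.*

**(c)** *There is an absolute constant $p_0$ such that $\mathcal E_p=\emptyset$ for $p\ge p_0$. More precisely, for $p\ge p_0$ and every $a>a_*$, equation (2) has exactly one solution of index one up to translation, and it is nondegenerate. These solutions form one analytic branch, which bifurcates from the radial solution at $a_*$.*

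Part (c) proves both conjectures above in dimension two for large $p$. It also extends the uniqueness contained in [DET, Theorem 1(ii)] across the symmetry-breaking curve, to all $b$.

**Corollary.** *There is $\delta>0$ such that, for $0<|a|\le\delta$ and every $b\in(a,a+1)$, the extremal of (1) is unique up to scalar multiples, dilations and rotations.*

*Proof.* Take $\delta=a_*(p_0)$. If $|a|\le a_*(p)$, apply [DEL]. Otherwise $p>p_0$, and (c) applies. ∎

The constant $p_0$ comes from a compactness argument and is not explicit. We do not prove that $\mathcal E_p$ is empty for every $p$.

The key to (a) and (b) is formula (6), which expresses the Hamiltonian through the values of $u$ on a single curve. For (c), we show that the degeneracy of the limiting Liouville equation disappears at first order in $1/p$, for all $a$ at once.

The nodal arguments follow ideas of Cheng [Ch], Lin [Li] and Pacella [Pa]. For Hamiltonian identities see [Gu]. The large-$p$ analysis draws on [DET] and on work on the Lane–Emden problem [RW, DGIP]. We do not use [Cub].

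### Standard facts

The Green function of $-\Delta+a^2$ on $\mathcal C$ satisfies
$$
4\pi G(t,\theta)=\sum_{n\in\mathbb Z}\frac{e^{in\theta-\sqrt{n^2+a^2}\,|t|}}{\sqrt{n^2+a^2}}
=2\sum_{j\in\mathbb Z}K_0\big(a|(t,\theta+2\pi j)|\big), \tag{3}
$$
where $K_0$ is the modified Bessel function. By comparison and (3), solutions of (2) and elements of $\ker\mathcal L$ have expansions
$$
c_\pm e^{-a|t|}+O(e^{-(a+\gamma)|t|})\quad(t\to\pm\infty),\qquad
0<\gamma<\min\{(q-1)a,\ \sqrt{1+a^2}-a\}. \tag{4}
$$
These expansions can be differentiated, and $c_\pm>0$ for solutions.

Throughout, *even* means even in both $t$ and $\theta$.

## 2. Solutions of index one

**Lemma 2.** *Let $u,\tilde u$ be index-one solutions of (2). Let $w\not\equiv0$ be either $u-\tilde u$ or an element of $\ker\mathcal L$. Then each of $\{w>0\}$ and $\{w<0\}$ has at most one component, and $w$ and $\nabla w$ never vanish together.*

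*Proof.* Let $w=u-\tilde u$, and let $D$ be a component of $\{w>0\}$. By strict convexity,
$$
\mathcal Q(w1_D)=\int_D(u^q-\tilde u^q-qu^{q-1}w)\,w<0 .
$$
Two components would give index at least two. Exchanging $u$ and $\tilde u$ handles $\{w<0\}$. An element of $\ker \mathcal L$ is a second eigenfunction, so it has exactly two nodal domains by Courant's theorem.

In both cases $\Delta w=cw$ with $c$ bounded. Suppose $w$ and $\nabla w$ vanish at $z_0$. The leading term of $w$ at $z_0$ is then a homogeneous harmonic polynomial of degree at least two [HW]. So there are four short rays from $z_0$ on which $w$ has signs $+,-,+,-$ in cyclic order.

Join the two positive rays within $\{w>0\}$ and the two negative rays within $\{w<0\}$. This gives two closed curves that meet only at $z_0$ and cross there. That is impossible, because $\mathcal C$ is homeomorphic to a planar domain. ∎

We call an index-one solution *normalized* if it attains its maximum at the origin.

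**Lemma 3.** *A normalized index-one solution is even. If it is nonradial, then*
$$
u_t<0\ \ (t>0),\qquad u_\theta<0\ \ (0<\theta<\pi),\qquad u_{tt}(0,\theta)<0,\qquad u_{\theta\theta}(t,0)<0<u_{\theta\theta}(t,\pi),
$$
*and $\ker\mathcal L=\operatorname{span}\{u_t,u_\theta\}\oplus K(u)$, where $K(u)$ is the even part of the kernel.*

*Proof.* The reflections of $u$ in $t$ and in $\theta$ have the same value and gradient as $u$ at the origin. By Lemma 2 they equal $u$.

Consider a nonzero kernel element that is odd under one of the reflections. By Lemma 2, it has a strict sign on each of the two halves of $\mathcal C$, and a nonzero normal derivative on their boundary. Applied to $u_t$ and $u_\theta$, this gives the stated signs. Two such elements cannot be orthogonal, so each odd part of the kernel is one-dimensional. ∎

Set $W(u)=\frac{a^2}{2}u^2-\frac1pu^p$, so that $\Delta u=W'(u)$. Multiplying by $tu_t$ gives the Pohozaev identity
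$$
\int_{\mathcal C}(u_t^2-u_\theta^2)=2\int_{\mathcal C}W(u). \tag{5}
$$

**Proposition 4.** *Two nonradial index-one solutions of (2) with the same value of $\int_{\mathcal C}W(u)$ are translates of each other.*

*Proof.* Let $u$ be normalized, and put $P=\frac12|\nabla u|^2-W(u)$. The equation gives
$$
P_t=u_\theta u_{t\theta}-u_tu_{\theta\theta},\qquad P_\theta=u_tu_{t\theta}-u_\theta u_{tt}.
$$
If $\nabla u(z_0)\ne0$, the nonzero kernel element $u_\theta(z_0)u_t-u_t(z_0)u_\theta$ vanishes at $z_0$, and its gradient there is $(-P_\theta,P_t)$. By Lemma 2, $\nabla P\neq0$ wherever $\nabla u\ne0$.

We work in the half-strip $\Pi=[0,\infty)\times[0,\pi]$. Since $P\to0$ at infinity, Lemma 3 gives
$$
P>0\ \text{ on }\theta=0,\qquad P<0\ \text{ on }\theta=\pi,\qquad P_\theta<0\ \text{ on }\{0\}\times(0,\pi).
$$
Thus $\{P=0\}\cap\Pi$ is a properly embedded one-dimensional manifold with exactly one boundary point, which lies on $t=0$. The component $\Gamma$ of that point is a smooth curve running to $t=+\infty$.

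Near $\Gamma$, write $-\nabla u=|\nabla u|(\cos\omega,\sin\omega)$. Then
$$
|\nabla u|^2\,\nabla\omega=(P_\theta,-P_t).
$$
This vector is nonzero and tangent to $\Gamma$, so $\omega$ is strictly monotone along $\Gamma$. It starts at $\pi/2$ and tends to $0$ by (4). We may therefore write $u=m(\omega)$ on $\Gamma$, for $0<\omega\le\pi/2$. Also $|\nabla u|=\sqrt{2W(u)}$ on $\Gamma$.

The one-form $u_t\,du-P\,dt$ is closed, vanishes on $t=0$, and decays exponentially. Its integral along $\Gamma$ therefore equals $\int_0^\infty(u_t^2-P)(t,\theta)\,dt$ for every $\theta$. Averaging in $\theta$ and using (5), this common value is $\frac1{2\pi}\int_{\mathcal C}W(u)$.

On $\Gamma$ the form equals $-\cos\omega\,d\Phi(u)$, where $\Phi(r)=\int_0^r\sqrt{2W}$. Integrate by parts. The boundary terms vanish, since $\cos\omega=0$ at one end and $\Phi(u)\to0$ at the other. We obtain
$$
\boxed{\ \int_{\mathcal C}W(u)=2\pi\int_0^{\pi/2}\Phi(m(\omega))\sin\omega\,d\omega.\ } \tag{6}
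$$

Let $\tilde u$ be a second such solution, with function $\tilde m$. If the two integrals (6) agree, then $m(\omega)=\tilde m(\omega)$ for some $\omega$, by continuity and the strict monotonicity of $\Phi$. At the corresponding points, $u$ and $\tilde u$ have the same value and the same gradient. Apply Lemma 2 to $u$ and a translate of $\tilde u$. ∎

The next lemma is the infinitesimal version.

**Lemma 5.** *Let $u$ be a normalized nonradial index-one solution. If $0\neq\phi\in K(u)$, then $\int_{\mathcal C}\phi\,u_{\theta\theta}\ne0$. In particular $\dim K(u)\le1$.*

*Proof.* We have $\mathcal L((\theta-c)u_\theta)=-2u_{\theta\theta}$. Green's formula on $\mathbb R\times(0,\pi)$, with $c=0$ and with $c=\pi$, gives
$$
\int_{\mathcal C}\phi\,u_{\theta\theta}=\pi\int_{\mathbb R}(\phi\,u_{\theta\theta})(t,\pi)\,dt=\pi\int_{\mathbb R}(\phi\,u_{\theta\theta})(t,0)\,dt .
$$
On each of these two lines, $u_{\theta\theta}$ has a strict sign, and $\phi\not\equiv0$ by Lemma 2. So if the integral vanishes, $\phi$ changes sign on both lines.

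The map $(t,\theta)\mapsto(|t|,|\theta|)$ shows that both sets $\{\pm\phi>0\}\cap\Pi$ are path connected. Both meet $t=0$, because $\{\pm\phi>0\}$ are connected and symmetric. Each also contains an arc in $\{t>0\}$ joining $\theta=0$ to $\theta=\pi$. One of these two disjoint arcs separates the other from $t=0$, a contradiction. ∎

## 3. Compactness

Put $k=2/(p-2)$, so that $q=1+2/k$. For a normalized nonradial index-one solution, define
$$
L^2=\frac{u(0)^{2/k}}{4k},\qquad \mu=\frac aL,\qquad U(z)=\frac{u(z/L)}{u(0)},\qquad w=\frac{1-U}{k}.
$$
On $\mathcal C_L=\mathbb R\times(\mathbb R/2\pi L\mathbb Z)$ we have
$$
-\Delta U+\mu^2U=4kU^q,\qquad \Delta w=4U^q-\frac{\mu^2}{k}U,\qquad 0<U\le U(0)=1. \tag{7}
$$
The linearized operator becomes $-\Delta+\mu^2-V$, with $V=4(k+2)U^{2/k}$. We still write $\mathcal Q$ for its form. We write $|z|$ for the distance to the origin in $\mathcal C_L$, and $B_R=\{|z|<R\}$.

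Evaluating (7) at the maximum gives $\mu^2\le4k$. Poincaré's inequality in $\theta$, applied to $U_\theta$, gives $L^{-2}\le4(k+2)$. Moreover $w\ge0=w(0)$ and $|\Delta w|\le4$. By Harnack's inequality and interior estimates, the lift of $w$ to $\mathbb R^2$ is bounded in $C^{1,1/2}_{\rm loc}$ by universal constants.

**Lemma 6.** *Suppose $k\le k_0$. There are $R_0$ and $C$, depending only on $k_0$, such that $\mathcal Q\ge0$ on functions supported outside $B_{R_0}$, and*
$$
\int_{|z|>R}U^p\le \frac C{\log R}\qquad(R\ge2R_0).
$$

*Proof.* The preceding bounds give $\int_{B_1}U^p\ge c>0$. By (7),
$$
\mathcal Q(U\eta)=\int U^2|\nabla\eta|^2-8\int U^p\eta^2 .
$$
A logarithmic cutoff between radii $r<R$ has Dirichlet integral at most $2\pi/\log(R/r)$. Take $\eta=1$ on $B_1$ and $\eta=0$ outside a large $B_{R_0}$. This gives a negative direction. Since the index is one, the first claim follows. Taking instead $\eta=0$ on $B_{R_0}$ and $\eta=1$ outside $B_R$ gives the second. ∎

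**Lemma 7.** *Fix $p$.*

(i) *Let $u_n$ be normalized nonradial index-one solutions with $a_n\to a\in(0,\infty)$. A subsequence converges, locally smoothly and in $H^1$, to a normalized index-one solution, and (4) holds uniformly along it.*

(ii) *For large $a$ there is exactly one normalized index-one solution, and it is nondegenerate.*

*Proof.* For any sequence of such solutions, a subsequence of $U_n$ converges locally to a positive solution of (7) on $\mathbb R^2$. The limit of $\mu_n$ is positive, because a positive superharmonic function on $\mathbb R^2$ is constant. Lemma 6 and gradient bounds show that $U_n(z)\to0$ as $|z|\to\infty$, uniformly in $n$.

In case (i), $L_n=a_n/\mu_n$ converges. Comparison and (3) give the uniform expansions. The index cannot increase in the limit.

For (ii) we argue as in [BW]. If $a_n\to\infty$, then $L_n\to\infty$, and $a_n^{-k}u_n(\cdot/a_n)$ converges to a positive decaying solution of $-\Delta Q+Q=Q^q$ on $\mathbb R^2$. Such a solution is radial and unique, and its linearization has kernel $\operatorname{span}\{\partial_1Q,\partial_2Q\}$ [GNN, Kw].

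Suppose (ii) fails along this sequence. Take the difference of two rescaled solutions, or an even kernel element, and divide by its supremum norm. This gives even functions with $-\Delta\phi_n+\phi_n=c_n\phi_n$. Here $c_n\to qQ^{q-1}$ locally, and $c_n<1/2$ outside a fixed ball. So $|\phi_n|$ attains its maximum in that ball. The limit is a nonzero even solution of the linearized equation that is bounded, hence decaying. This is a contradiction. ∎

## 4. Proof of Theorem 1(a) and (b)

### An analytic formulation

Write $\lambda=k^2/a^2$ and
$$
u(t,\theta)=(a^2/k)^{k/2}\exp\big(-k\,s(at/k,\theta)\big).
$$
Then $a>a_*$ means $\lambda<1+2k$, and (2) becomes
$$
\mathcal F(s,\lambda,k):=s_{tt}+\lambda s_{\theta\theta}-k(s_t^2+\lambda s_\theta^2-1)-e^{-2s}=0. \tag{8}
$$
This equation also makes sense at $k=0$.

Work near a point with $\lambda>0$ and $k\ge0$, and fix $0<\gamma<\min\{2,\sqrt{k^2+\lambda}-k\}$. Define
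$$
Y=\{g\text{ even}:\cosh(\gamma t)g\in C^{0,1/2}(\mathcal C)\},\qquad
X=\mathbb R\oplus\{f\text{ even}:\cosh(\gamma t)f\in C^{2,1/2}(\mathcal C)\}.
$$
The map $\mathcal F:(\log\cosh t+X)\times\mathbb R^2\to Y$ is real analytic. By (4), for $k>0$ its zeros are exactly the even solutions of (2). Likewise $\ker D_s\mathcal F$ corresponds to $K(u)$ through $\phi(t,\theta)=u(t,\theta)f(at/k,\theta)$. Using (4) with a slightly larger exponent shows that the convergence in Lemma 7(i) holds in $X$.

The operator $D_s\mathcal F$ is Fredholm of index zero. Indeed, it is a compact perturbation of $\mathcal T=\partial_t^2+\lambda\partial_\theta^2-2k\tanh t\,\partial_t$, which splits into two parts.

- On functions of $t$, the kernel of $\mathcal T$ consists of the constants, and its range is $\{g:\int g\cosh^{-2k}t\,dt=0\}$.
- On functions with zero mean in $\theta$, conjugation by $\cosh^kt$ turns $\mathcal T$ into a compact perturbation of $\partial_t^2+\lambda\partial_\theta^2-k^2$. The latter is invertible at decay rate $k+\gamma<\sqrt{k^2+\lambda}$.

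By Green's formula and a dimension count,
$$
\operatorname{ran}D_s\mathcal F=\Big\{g:\int e^{-2ks}fg=0\ \text{ for all }f\in\ker D_s\mathcal F\Big\}. \tag{9}
$$

Now fix $k>0$. Since $\partial_\lambda\mathcal F=-k^{-1}e^{ks}(e^{-ks})_{\theta\theta}$, Lemma 5 and (9) show that $D_{(s,\lambda)}\mathcal F$ is onto at every normalized nonradial index-one solution. The implicit function theorem gives the following.

> **(A)** Near such a solution, the even solutions form a regular analytic arc $\tau\mapsto(u_\tau,a_\tau)$. On this arc, $K(u_\tau)\ne0$ if and only if $da_\tau/d\tau=0$.

The radial solution is $s=\log(\cosh t/\sqrt{k+1})$ for every $\lambda$. At $\lambda=1+2k$, separation of variables shows that its even kernel is spanned by $f=\cos\theta/\cosh t$. By (9), $\partial_\lambda D_s\mathcal F\,f=-f$ is not in the range. The Crandall–Rabinowitz theorem [CR] gives:

> **(B)** Near the radial solution at $a_*$, the nonradial even solutions form an analytic arc through it. By [DEL], $a$ is not constant on this arc.

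### Proof of (a)

By [DEL] we may assume $a>a_*$. All ground states have the same $\int u^p$, so the claim about $L^2$ norms follows from Proposition 4.

The normalized ground states form a compact set. Let $\mathcal Z$ be the compact subset of its non-isolated points, and suppose it is nonempty. Choose $u\in\mathcal Z$ maximizing $\int u_\theta^2$.

By analyticity, $a_\tau$ is constant on the arc (A) through $u$. The action
$$
\int\Big(\tfrac12|\nabla u_\tau|^2+W(u_\tau)\Big)=\frac{p-2}{2p}\int u_\tau^p
$$
is constant along a curve of critical points. Hence the arc consists of ground states.

An even ground state has a unique maximum point, which must be $(0,0)$ or $(0,\pi)$. So $u_\tau$ is normalized for small $\tau$, and it belongs to $\mathcal Z$. But Lemma 5 gives
$$
\frac d{d\tau}\int(\partial_\theta u_\tau)^2=-2\int(\partial_\tau u_\tau)\,\partial_\theta^2u_\tau\ne0,
$$
contradicting the choice of $u$. Thus $\mathcal Z$ is empty, which proves (a).

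The argument also shows that $a_\tau$ is nonconstant on the arc through any ground state. ∎

### Proof of (b)

Let $\mathcal E_p$ be the set of $a>a_*$ at which uniqueness or nondegeneracy of ground states fails. It is bounded by Lemma 7(ii). We show that it cannot accumulate at any $a_0\ge a_*$.

The best constant is continuous in $a$, so limits of ground states are ground states. By Lemma 7(i), part (a), (A) and (B), all normalized ground states with $a>a_*$ near $a_0$ lie on finitely many analytic arcs. On each arc $a$ is nonconstant.

Let $I\subset(a_*,\infty)$ be a small open interval with endpoint $a_0$. Over $I$, these arcs split into finitely many analytic branches $u_j(a)$ with $K(u_j(a))=0$. The functions $M_j(a)=\int u_j(a)^p$ are convergent power series in $|a-a_0|^{1/N}$ for some integer $N$. After shrinking $I$, each difference $M_i-M_j$ either vanishes identically or has no zero in $I$.

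Suppose $u_i(a)$ and $u_j(a)$ are both ground states for some $a\in I$. Then $M_i\equiv M_j$. Differentiating the action gives
$$
\frac{p-2}{2p}M_j'(a)=a\int u_j(a)^2 .
$$
So $u_i(a)$ and $u_j(a)$ have the same $L^2$ norm, and they are translates by (a). They are nondegenerate by Lemma 3. Hence $I\cap\mathcal E_p=\emptyset$, and $\mathcal E_p$ is finite.

Off $\mathcal E_p$, compactness and the implicit function theorem show that $C_{a,b}=(\int u^p)^{-(p-2)/p}$ is analytic in $a$. ∎

## 5. Large exponents

**Proposition 8.** *There is $p_0$ such that, for $p\ge p_0$ and $a>a_*$, every index-one solution of (2) is nondegenerate.*

*Proof of Theorem 1(c), assuming Proposition 8.* Fix $p\ge p_0$. By the implicit function theorem, each normalized index-one solution continues uniquely and analytically to nearby $a$.

Along this continuation, $\mathcal L$ has exactly three eigenvalues below a small positive level. One is negative, and the other two are zero because of $u_t$ and $u_\theta$. So the continued solutions have index one. As in Section 4, they are normalized.

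By Lemma 7(i), the number of normalized index-one solutions is therefore finite and locally constant on $(a_*,\infty)$. By Lemma 7(ii) it equals one. This solution is the ground state, and it tends to the radial solution as $a\downarrow a_*$ by Lemma 7(i) and [DEL]. ∎

We now prove Proposition 8 by contradiction. Take a sequence of normalized index-one solutions with
$$
k\to0,\qquad a>a_*,\qquad K(u)\neq0 .
$$
We omit the sequence index and pass to subsequences freely. Estimates are understood to hold far enough along the sequence.

In the notation of Section 3, $w$ converges locally smoothly to a function $w_\infty\ge0$ satisfying
$$
\Delta w_\infty=4e^{-2w_\infty}-\lim\mu^2/k
$$
on a cylinder or on $\mathbb R^2$. By Lemma 6, $e^{-2w_\infty}$ is integrable there. Hence $\mu^2/k\to0$, since otherwise the circular means of $w_\infty$ would tend to $-\infty$.

Put $\alpha=\mu/k$. The condition $a>a_*$ reads
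$$
(\alpha L)^{-2}=\lambda<1+2k. \tag{10}
$$
From now on $G$ denotes the Green function of $-\Delta+\mu^2$ on $\mathcal C_L$, obtained by rescaling (3). Thus $U=4k\,G*U^q$.

### 5.1. The case of bounded $L$

**Step 1: convergence in $X$.** Let $\xi=-k^{-1}\log U$. Then $\xi\to w_\infty$ locally smoothly, and
$$
\Delta\xi=4e^{-2\xi}+k(|\nabla\xi|^2-\alpha^2).
$$
Since $|\Delta U|\le4kU$, Harnack's inequality and gradient estimates on planar discs of radius $k^{-1/2}$ give $|\nabla\log U|\le C\sqrt k$. Also
$$
G=\frac{e^{-\mu|t|}}{4\pi\mu L}+G^\perp,\qquad |G^\perp|+|\nabla G^\perp|\le C(1+|z|^{-1})e^{-|t|/L}.
$$
Let $m(t)=\max_\theta e^{-2\xi(t,\theta)}\le1$. Apply $\partial_t+\mu$ and $\partial_\theta$ to $U=4kG*U^q$, and divide by $kU$. Since $U$ decreases in $t>0$, we obtain for $t\ge0$
$$
|\nabla\xi-(\alpha,0)|\le C\int_t^\infty e^{-\mu(t'-t)}m(t')\,dt'+C\sup_{t'}e^{-|t-t'|/(2L)}m(t'). \tag{11}
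$$
Only the second term is needed for $\xi_\theta$. Thus $|\xi_\theta|\le C$, and so $V(t,\theta)\ge c\,m(t)$.

Test the stability statement of Lemma 6 with a function of the first variable supported in $[t/2,t]$. This gives $m(t)\le C(t^{-2}+\mu^2)$. By (11),
$$
|\nabla\xi-(\alpha,0)|\le C(t^{-1}+\mu)\qquad(t\ge1).
$$
Hence $\alpha$ is bounded. By (10), $\xi_t\ge1/(2L)$ for $t$ beyond a fixed constant, so $m(t)\le Ce^{-|t|/L}$. Using (11) again,
$$
|\nabla\xi-(\alpha,0)|\le Ce^{-t/(2L)}\qquad(t\ge0). \tag{12}
$$
Interior estimates give the same decay for higher derivatives.

We identify the limit, writing $\alpha$ and $L$ also for the limiting values. With $z=t+i\theta$, the function $\partial_z^2w_\infty+(\partial_zw_\infty)^2$ is holomorphic. It tends to $\alpha^2/4$ at both ends, so it is constant. Thus $v=e^{w_\infty}$ satisfies $v_{t\theta}=0$ and $v_{tt}-v_{\theta\theta}=\alpha^2v$. By evenness,
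$$
v=c_1\cosh\alpha t-c_2\cos\alpha\theta .
$$
If $c_2\ne0$, periodicity and monotonicity in $\theta$ force $\alpha L=1$ and $c_2>0$.

If $c_2=0$, the limiting potential is $2\alpha^2/\cosh^2\alpha t$. The form $\mathcal Q$ is nonnegative on functions odd in $\theta$. Testing its limit with $\sin(\theta/L)/\cosh\alpha t$ gives $\alpha L\le1$. By (10), again $\alpha L=1$.

Return to the variables of (8), with $\gamma=1/4$. We have shown that $\lambda\to1$, and (12) gives $s-s_{\rho_0}\to0$ in $X$ for some $\rho_0\ge0$. Here
$$
s_\rho=\log v_\rho,\qquad v_\rho=A\cosh t-B\cos\theta,\qquad A=\cosh\rho,\quad B=\sinh\rho .
$$

**Step 2: Lyapunov–Schmidt reduction.** Each $s_\rho$ solves $\mathcal F(s_\rho,1,0)=0$. The metric $v_\rho^{-2}|dz|^2$ is that of the unit sphere minus two points, and the linearized equation is $(\Delta_{\mathbb S^2}+2)f=0$. Its even kernel is therefore spanned by $Z_\rho=\partial_\rho s_\rho$.

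Put $\chi=Z_{\rho_0}v_{\rho_0}^{-2}$. By (9) and the implicit function theorem, the system
$$
\mathcal F(s_\rho+\eta,\lambda,k)=\beta\chi,\qquad \int\eta\chi=0
$$
defines analytic functions $\eta\in X$ and $\beta\in\mathbb R$ of $(\rho,\lambda,k)$ near $(\rho_0,1,0)$. Both vanish when $(\lambda,k)=(1,0)$. Solutions of (8) correspond to $\beta=0$, and they have a nontrivial even kernel exactly when $\beta_\rho=0$.

Differentiate the system at $(\rho,1,0)$ and integrate against $Z_\rho$. With $c(\rho)=\int Z_\rho\chi>0$, we get
$$
c\,\beta_\lambda=\int Z_\rho\,\partial_\theta^2s_\rho,\qquad c\,\beta_k=-\int Z_\rho(|\nabla s_\rho|^2-1).
$$
Direct integration gives
$$
\int_{\mathcal C}\frac{B\cos\theta}{v_\rho}=\int_{\mathcal C}(\partial_\theta s_\rho)^2
=2\pi\int_{\mathbb R}\Big(\frac{A\cosh t}{\sqrt{1+A^2\sinh^2t}}-1\Big)dt=4\pi\log A .
$$
Moreover $|\nabla s_\rho|^2-1=2B\cos\theta/v_\rho-v_\rho^{-2}$ and $\int Z_\rho v_\rho^{-2}=0$. Hence
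$$
c\,\beta_\lambda=-2\pi\frac BA,\qquad
c\,\beta_k=2B\,\partial_\rho\Big(\frac{4\pi\log A}{B}\Big)=8\pi\Big(\frac BA-\frac{A\log A}{B}\Big).
$$

If $\rho_0=0$, the shift $\theta\mapsto\theta+\pi$ shows that $\beta$ is odd in $\rho$. It also shows that $\rho=0$ gives only functions that are $\pi$-periodic in $\theta$, so our solutions have $\rho\neq0$ by Lemma 3.

In all cases, then, $\beta/\rho$ is analytic near $(\rho_0,1,0)$ and has nonzero $\lambda$-derivative. Its zero set is a graph $\lambda=1+k\,\Xi(\rho,k)$ with $\Xi$ analytic, and
$$
\Xi(\rho,0)=-\frac{\beta_k}{\beta_\lambda}=4-\frac{2(1+y)\log(1+y)}{y},\qquad y=\sinh^2\rho .
$$
The $y$-derivative of this expression is $-2(y-\log(1+y))/y^2$. It is negative for $y>0$ and equals $-1$ at $y=0$.

Since $\Xi$ is even in $\rho$ when $\rho_0=0$, it follows in all cases that $\Xi_\rho/\rho<0$ near $(\rho_0,0)$. At our solutions, therefore, $\beta_\rho=-k\beta_\lambda\Xi_\rho\ne0$. This contradicts $K(u)\ne0$.

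### 5.2. The case $L\to\infty$

By the Chen–Li classification of finite-mass solutions of Liouville's equation [CL], $w_\infty=\log(1+|z|^2)$. We compare $w$ with an exact Liouville solution on $\mathcal C_L$. In this subsection, set
$$
A=2L^2+\tfrac12,\qquad B=2L^2-\tfrac12,\qquad v=A\cosh\frac tL-B\cos\frac\theta L,\qquad \ell=\log v .
$$
Then $\Delta\ell=4v^{-2}$, $\ell(0)=0$, and $\ell\to w_\infty$ locally. Also
$$
v\ge1+c|z|^2,\qquad \ell=2\log\min\{1+|z|,L\}+|t|/L+O(1).
$$

**Step 1: global bounds.** We claim that
$$
\int U^q\le C,\qquad w\le C(1+\ell),\qquad \alpha\le\max\{3/L,\ e^{-1/(5k)}\},\qquad U^{2/k}\le Cv^{-15/8}. \tag{13}
$$

Since $2\pi G\ge K_0(\mu|z|)$, we have $1=U(0)\ge ck\log(1/\mu)$. Thus
$$
\mu\ge e^{-C/k}. \tag{14}
$$
Together with $\mu^2\int U^2\le4k\int U^p\le C$, this gives $(\int U^2)^{k/2}\le C$. By Hölder's inequality,
$$
\int_{|z|>r}U^q\le C\Big(\int_{|z|>r}U^p\Big)^{1-k/2}.
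$$
By Lemma 6, the measures $d\nu=\pi^{-1}U^q\,dz$ are tight, and their total mass tends to $1$. This proves the first bound.

Put $R=\min\{L,1/\mu\}$ and
$$
g(z)=\frac{e^{-\mu|t|}}{\mu L}+2\log^+\frac{R}{1+|z|},\qquad g_0=g(0).
$$
Then $|4\pi G-g|\le C(1+\log^+|z|^{-1})$. For $\mu L\ge1$ this follows from the second series in (3). For $\mu L\le1$, use the first: its terms with $n\ne0$ differ by $O(|n|^{-3})$ from their values at $a=0$, and those values sum to $-2\log|1-e^{(-|t|+i\theta)/L}|$. Consequently
$$
U/k=g*\nu+O(1).
$$
Evaluating at the origin and using tightness gives $kg_0\to1$. Since $g_0=(k\alpha L)^{-1}+2\log R$, either $\alpha L\le3$ or $\mu\le1/R\le e^{-1/(4k)}$. This proves the third bound.

The function
$$
D=g_0-g=\frac{1-e^{-\mu|t|}}{\mu L}+2\log\min\{1+|z|,R\}
$$
is even and subadditive, and $0\le D\le\ell+C$. We have
$$
w(z)=\int\big(D(z-z')-D(z')\big)\,d\nu(z')+O(1).
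$$
The integrand has absolute value at most $D(z)$, which proves the second bound. The integrand is also at least $D(z)-2D(z')$. By tightness, for every $\varepsilon>0$,
$$
w\ge(1-\varepsilon)D-C_\varepsilon. \tag{15}
$$

Next we check that $g\le g_0e^{-\ell/g_0}+C$. The function $x\mapsto g_0e^{-x/g_0}$ is $1$-Lipschitz on $[0,\infty)$ and is at least $g_0-x$. There are three cases.

- If $1+|z|\le R$, then $g\le g_0-2\log(1+|z|)$.
- If $1+|z|>R$ and $\mu L\ge1$, then $g\le1$.
- If $1+|z|>R=L$, then $g=(g_0-2\log L)e^{-\mu|t|}\le g_0e^{-(2\log L+|t|/L)/g_0}$, because $\mu L\ge1/g_0$.

Combining this with (15) and $kg_0\to1$ gives, for every $\varepsilon>0$,
$$
U\le e^{-k\ell}+\varepsilon(1-e^{-k\ell})+C_\varepsilon k .
$$
Fix a large constant $T$ and take $\varepsilon=e^{-T}/16$. On $\{k\ell\le T\}$ we obtain
$$
U\le\bar U:=\exp\big(-\tfrac{15}{16}k\ell+C_Tk\big).
$$
On $\{k\ell\ge T\}$ we obtain $U\le2e^{-T}$. If $T$ is large enough, (14) shows that both $U^{2/k}$ and $1/v$ are at most $k\mu^2$ on this set. There, by (7) and (10),
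$$
\Delta U\ge(1-4k^2)\mu^2U,\qquad |\nabla\ell|^2\le\frac{\Delta v}v\le L^{-2}+\frac4v\le(1+o(1))\alpha^2 .
$$
Since $\Delta\ell>0$, it follows that $\Delta\bar U\le(1-4k^2)\mu^2\bar U$ there. The maximum principle gives $U\le\bar U$ everywhere. This is the last bound in (13).

**Step 2: the correction $\sigma=w-\ell$.** The map
$$
z\mapsto\Big(\frac{2L\sinh(t/L)}v,\ \frac{2L\sin(\theta/L)}v,\ Z\Big),\qquad Z=\frac{A\cos(\theta/L)-B\cosh(t/L)}{v},
$$
is an isometry from $(\mathcal C_L,4v^{-2}|dz|^2)$ onto $\mathbb S^2$ minus two punctures. We have $Z(0)=1$, and $Z=-B/A\to-1$ at the punctures.

We regard all functions as functions on $\mathbb S^2$, with measure $dS=4v^{-2}dz$, Laplacian $\Delta_S$ and norms $\|\cdot\|_r$. For each $\kappa<1$, the integral $\int v^\kappa dS$ is bounded. So if a sequence is $O(v^\kappa)$ and converges locally uniformly in $z$, it converges in $L^r(\mathbb S^2)$ whenever $r\kappa<1$.

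Put $E=v^2U^q\le Cv^{1/8}$ and $N=E-1+2\sigma$. Away from the punctures, (7) reads
$$
(\Delta_S+2)\sigma=N-\tfrac14k\alpha^2v^2U. \tag{16}
$$

Where $kw\le1/2$, we have
$$
\log E=-2\sigma-k(w+w^2)+O\big(k^2(1+w)^3\big),
$$
and we use $|e^x-1-x|\le x^2\max\{1,e^x\}$. Where $kw>1/2$, we use $1\le Ck^2(1+\ell)^2$. In both regions (13) gives
$$
|N+k(w+w^2)|\le C(\sigma^2+k^2)v^{1/4}.
$$
Since $|\sigma|\le C(1+\ell)$ and $\sigma\to0$ locally, $\|\sigma v^{1/4}\|_3\to0$. By Hölder's inequality,
$$
\|N+k(w+w^2)\|_{6/5}=o(\|\sigma\|_2+k). \tag{17}
$$

Let $\psi\in H^2(\mathbb S^2)$ vanish at both punctures. We claim that
$$
\int\sigma(\Delta_S+2)\psi\,dS=\int N\psi\,dS+o(k)\|\psi\|_{H^2}. \tag{18}
$$
Equation (16) holds on $\mathbb S^2$ up to Dirac masses at the punctures, and $\psi$ annihilates these. It remains to estimate $k\alpha^2\int U\psi\,dz$.

For $t,\tau\ge0$ we have $v(t+\tau,\theta)\ge v(t,\theta)+\tau^2$. So the spherical distance to the nearer puncture is at most $\pi v^{-1/2}$. Since $H^2\subset C^{0,1/2}$, we get $|\psi|\le C\|\psi\|_{H^2}v^{-1/4}$. Splitting the integral at $v=k^{-8}$ gives
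$$
\alpha^2\int Uv^{-1/4}dz\le\mu^2\int U\,dz+C\alpha^2\min\{L^{3/2},k^{-8}\}.
$$
This tends to zero by (13), because $\mu^2\int U=4k\int U^q$. This proves (18).

Write $\sigma=cZ+\sigma^\perp$ with $\sigma^\perp$ orthogonal to $Z$. By evenness, $\sigma^\perp$ is orthogonal to all first spherical harmonics. Solve $(\Delta_S+2)\psi=\sigma^\perp$ with $\psi$ even, and add a multiple of $Z$ so that $\psi$ vanishes at the punctures. Then $\|\psi\|_{H^2}\le C\|\sigma^\perp\|_2$. By (17) and (18),
$$
\|\sigma^\perp\|_2\le Ck+o(\|\sigma\|_2).
$$
Since $\sigma(0)=0$, we have $c=-\sigma^\perp(0)$. The interior $W^{2,6/5}$ estimate for (16) near $z=0$ gives the same bound for $|c|$. Therefore
$$
\|\sigma\|_2\le Ck. \tag{19}
$$

Finally, take $\psi=Z^2-1+c'Z$, with $c'=o(1)$ chosen so that $\psi$ vanishes at the punctures. Then $(\Delta_S+2)\psi=-4Z^2$, and (17)–(19) give
$$
-\frac2k\int\sigma Z^2\,dS\longrightarrow\frac12\int(w_\infty+w_\infty^2)(1-Z^2)\,dS. \tag{20}
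$$
On the sphere, $w_\infty=-\log\frac{1+Z}2$.

**Step 3: the contradiction.** Let $\phi\ne0$ be an even kernel element. Put $\tilde E=v^2V/8\le Cv^{1/8}$, so that
$$
\tilde E-E=k\big(\tfrac12+w\big)v^2U^{2/k},\qquad \tilde E\to1\ \text{ in }L^2(\mathbb S^2).
$$
Normalize $\phi$ by
$$
\int(|\nabla\phi|^2+\mu^2\phi^2)\,dz=2\int\tilde E\phi^2\,dS=1 .
$$
Then $\phi$ is bounded in $H^1(\mathbb S^2)$. It converges weakly, and strongly in every $L^r$ with $r<\infty$, to a nonzero even function.

The limit solves $(\Delta_S+2)\phi=0$ away from one point, hence everywhere since it lies in $H^1$. So it is a multiple of $Z$. After multiplying by a fixed constant, we may assume $\phi\to Z$.

Test the equation for $\phi$ with
$$
\zeta=Z+\frac BA=\frac{4L^2\cos(\theta/L)}{Av}.
$$
Since $|\zeta|\le2/v$ and $\alpha\to0$, we have $\mu^2\int|\phi\zeta|\,dz\le C\mu=o(k)$. Since $\Delta_S\zeta=-2Z$, this yields
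$$
\int\phi\,(\tilde E\zeta-Z)\,dS=o(k).
$$
The identity $\mathcal Lu=-(q-1)u^q$ gives $\int E\phi\,dS=0$. Hence
$$
\int(N-2\sigma)\phi Z\,dS+\int(\tilde E-E)\phi\zeta\,dS=o(k).
$$
Divide by $k$ and pass to the limit using (17), (19) and (20):
$$
\int_{\mathbb S^2}\Big[\tfrac12(w_\infty+w_\infty^2)(1-3Z^2)+\big(\tfrac12+w_\infty\big)(Z+Z^2)\Big]dS=0. \tag{21}
$$

The variable $x=(1+Z)/2$ is uniformly distributed on $[0,1]$, and $w_\infty=-\log x$. The spherical means are therefore
$$
\langle w_\infty+w_\infty^2\rangle=3,\qquad \langle w_\infty Z\rangle=-\tfrac12,\qquad \langle w_\infty Z^2\rangle=\tfrac49,\qquad \langle w_\infty^2Z^2\rangle=\tfrac{35}{27}.
$$
The integrand in (21) thus has mean $-\frac{10}9+\frac19=-1\ne0$. This contradiction proves Proposition 8 and completes the proof of Theorem 1. ∎

## References

[AB] G. Allain, A. Beaulieu, *Uniqueness of positive periodic solutions with some peaks*, arXiv:1303.6139.

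[BW] H. Berestycki, J. Wei, *On least energy solutions to a semilinear elliptic equation in a strip*, arXiv:1010.2289.

[Ch] S.-Y. Cheng, *Eigenfunctions and nodal sets*, Comment. Math. Helv. 51 (1976).

[CL] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991).

[CR] M. Crandall, P. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).

[Cub] *Classification of positive solutions of the planar cubic Schrödinger equation decaying in one direction*, arXiv:2612.16302.

[CW] F. Catrina, Z.-Q. Wang, *On the Caffarelli–Kohn–Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions*, Comm. Pure Appl. Math. 54 (2001).

[Da] E. N. Dancer, *New solutions of equations on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa 30 (2001).

[DE] J. Dolbeault, M. J. Esteban, *A scenario for symmetry breaking in Caffarelli–Kohn–Nirenberg inequalities*, arXiv:1205.1901; *Branches of non-symmetric critical points and symmetry breaking in nonlinear elliptic partial differential equations*, arXiv:1304.4000.

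[DEL] J. Dolbeault, M. J. Esteban, M. Loss, *Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces*, Invent. Math. 206 (2016).

[DET] J. Dolbeault, M. J. Esteban, G. Tarantello, *A weighted Moser–Trudinger inequality and its relation to the Caffarelli–Kohn–Nirenberg inequalities in two space dimensions*, arXiv preprint (2007).

[DGIP] F. De Marchis, M. Grossi, I. Ianni, F. Pacella, *Morse index and uniqueness of positive solutions of the Lane–Emden problem in planar domains*, arXiv:1804.03499.

[FLZ] S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792.

[FS] V. Felli, M. Schneider, *Perturbation results of critical elliptic equations of Caffarelli–Kohn–Nirenberg type*, J. Differential Equations 191 (2003).

[GNN] B. Gidas, W.-M. Ni, L. Nirenberg, *Symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$*, Adv. Math. Suppl. Stud. 7A (1981).

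[Gu] C. Gui, *Hamiltonian identities for elliptic partial differential equations*, J. Funct. Anal. 254 (2008).

[HW] P. Hartman, A. Wintner, *On the local behavior of solutions of non-parabolic partial differential equations*, Amer. J. Math. 75 (1953).

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

[Li] C.-S. Lin, *Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$*, Manuscripta Math. 84 (1994).

[Pa] F. Pacella, *Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities*, J. Funct. Anal. 192 (2002).

[RW] X. Ren, J. Wei, *On a two-dimensional elliptic problem with large exponent in nonlinearity*, Trans. Amer. Math. Soc. 343 (1994).
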